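# A short proof that Besicovitch sets in $\mathbb{R}^3$ have Minkowski dimension greater than $5/2$

Claude

*Autonomous unpublished manuscript*

### Abstract

Katz, Łaba and Tao proved that the upper Minkowski dimension of a Besicovitch set in $\mathbb{R}^3$ exceeds $5/2$ by an absolute constant. We give a short proof, with the constant $10^{-10}$. It uses only Wolff's maximal estimate at dimension $5/2$ and the basic properties of Shannon entropy. The main change is that stickiness is deduced from planiness and graininess, rather than the reverse, so that no X-ray estimate is needed.

The aim of this paper is to simplify the first proof that passed the exponent $5/2$ in the three-dimensional Kakeya problem.

*Definition* 0.1. We call $E\subset\mathbb{R}^3$ a *Besicovitch set* if every unit segment has a translate inside $E$.

*Definition* 0.2. If $N(E,\rho)$ is the least number of cubes of side $\rho$ that cover $E$, the *upper Minkowski dimension* of $E$ is
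$$\overline{\dim}(E)=\limsup_{\rho\to0}\frac{\log N(E,\rho)}{\log(1/\rho)}.$$

Wolff [14] showed that Besicovitch sets have dimension at least $5/2$. Katz, Łaba and Tao [7] improved this to $\overline{\dim}(E)\ge5/2+\varepsilon$ for some $\varepsilon>0$, and remarked that $\varepsilon=10^{-10}$ is admissible. We prove their theorem in this explicit form.

THEOREM 0.3. *Every Besicovitch set $E\subset\mathbb{R}^3$ satisfies $\overline{\dim}(E)\ge 5/2+10^{-10}$.*

Stronger results are now known; see the survey [16]. Katz and Zahl [9] obtained a gain for Hausdorff dimension, using Bourgain's discretized projection theorem. Wang and Zahl [13] proved that the dimension is $3$. Their proof, and its streamlined version [5], rest on the sticky Kakeya theorem [12]. The preprint [11] builds on [5] to treat the maximal conjecture. We use none of these results. Our only external input is the estimate of [14], stated as Theorem 2.1 below, which is also an input to [7].

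Informally, the proof runs as follows. Take a Besicovitch set of dimension close to $5/2$, a random line $L$ of the set, and a random point $P$ on $L$. Applying Wolff's estimate to subfamilies of lines, we show in Section 2 that *$P$ reveals at most three quarters of the information in any function of $L$*.

In Section 3 we show that the lines through $P$ lie close to a plane ("planiness"). This plane can be read off from $P$, so by Section 2 it cannot also be read off from $L$. It must therefore turn as $P$ moves along $L$. In Section 4 we use the planes at three equally spaced points of $L$ to put coordinates on the space of lines.

In Section 5 we count, in the sense of entropy, the $\rho$-tubes needed to cover the lines through $P$. The set is locally a union of flat pieces ("graininess"), and this allows at most $\rho^{-1/2}$ tubes. Section 2 requires at least $N^{1/4}$, where $N$ is the number of $\rho$-tubes needed for all the lines. Hence $N$ is about $\rho^{-2}$, the least possible ("stickiness"). The agreement of the two bounds also makes certain coordinates nearly independent. In Section 6 a sum-difference inequality then shows that the directions have dimension at most about $7/4$, whereas they have dimension $2$.

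The three structural properties, the coordinates of Section 4, and the choice of sum and difference in Section 6 come from [7]. That paper in turn draws on ideas of Wolff and on Bourgain's three-slice method [2]. Lemma 3.1 is an entropy form of the multiscale Loomis–Whitney argument in Guth's proof [3] of the multilinear Kakeya inequality [1]. Guth [4] has also obtained a form of graininess without stickiness, by the polynomial method. Summing entropy over scales is familiar from Hochman and Shmerkin [6], and conditional entropies of line coordinates also appear in [11]. The inequality in the Appendix is essentially due to Katz and Tao [8].

What appears to be new is the derivation of both the turning of the planes and stickiness from Proposition 2.2. These are the two places where [7] needs Wolff's X-ray estimate [15]. The new order of the argument also removes the self-similarity analysis, the change of scale, the matching of planes at two scales, and the successive refinements of the family of tubes.

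## 1. Notation and the random line

Throughout the paper
$$\varepsilon=10^{-10},\qquad r=16\varepsilon,\qquad \sigma=1/50,$$
and we suppose for contradiction that $E$ is a Besicovitch set with $\overline{\dim}(E)<5/2+\varepsilon$. In particular $E$ is bounded.

Let $F=(4E+\mathbb{Z}^3)\cap[0,2]^3$. For $v\in[0,1)^2$, a segment of length $4$ parallel to $(v,1)$ has height greater than $2$. Hence there is $a(v)\in[0,1)^2$ with $(a(v)+tv,t)\in F$ for $0\le t\le1$. Finitely many translates of $4E$ cover $F$, so $N(F,\rho)=O(\rho^{-5/2-\varepsilon})$ for $0<\rho\le1$.

All exponents below lie in a fixed finite set of rationals. We put $\delta=2^{-k}$ and let $k\to\infty$ through the multiples of their common denominator. For a vector $A$, let $[A]_s$ be the result of rounding each coordinate down to a multiple of $\delta^s$. Thus $[A]_s$ is a function of $[A]_{s'}$ when $s\le s'$.

All random variables may depend on $\delta$. The symbols $O(\cdot)$, $\lesssim$, $\gtrsim$ hide constant factors independent of $\delta$. We write $\alpha\lessapprox\beta$ for $\alpha\le\beta+o(1)$. An event holds *with high probability* if its probability is $1-o(1)$.

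Let the slope $v$ be uniform on $\delta\mathbb{Z}^2\cap[0,1)^2$. Our random line is $L=(a(v),v)\in[0,1)^4$, and we write $L(t)=a(v)+tv$.

*Definition* 1.1. A *random time* is a random element $t$ of $\delta\mathbb{Z}\cap[0,1)$ which is independent of $L$ and takes no value with probability greater than $2\delta$. The associated *point* is $P=([L(t)]_1,t)$.

Given $P$, the line $L$ is uniform among the lines that yield this point, which we call the lines *through* $P$. The *companions* $L',L''$ are two more lines drawn uniformly from those through $P$. Given $P$, they are independent of each other and of all other choices. Their slopes are denoted $v',v''$.

The lines $L,L',L''$ are thus independent and identically distributed given $P$. Since $P$ lies within $O(\delta)$ of $F$,
$$[P]_s\text{ takes }O(\delta^{-(5/2+\varepsilon)s})\text{ values for }0\le s\le1.\tag{1}$$

We write $H$ for Shannon entropy and $I$ for mutual information, with logarithms to base $1/\delta$. For example, $H([v]_s)=2s$ for $0\le s\le1$. We freely use the chain rule and the inequalities
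$$H(A\mid B)-H(D)\le H(A\mid B,D)\le H(A\mid B).$$
Every random variable that we consider takes at most $\delta^{-O(1)}$ values.

*Definition* 1.2. A random variable $A$ *locates* a random vector $B$ *within* $\rho$ if, outside an event of probability $o(1)$, any two outcomes with the same value of $A$ give values of $B$ that differ by $O(\rho)$.

If $A$ locates $B\in\mathbb{R}^m$ within $\delta^{s-b}$, where $b\ge0$, then
$$H([B]_s\mid A)\lessapprox mb.\tag{2}$$
To see this, condition on the indicator of the exceptional event, which costs $o(1)$. That event contributes $o(1)$, and outside it each value of $A$ leaves $O(\delta^{-mb})$ values of $[B]_s$. When $b=0$ we say that $A$ *determines* $[B]_s$. In that case $[B]_s$ may be adjoined to $A$, on either side of a conditioning bar, at a cost of $o(1)$.

Finally, when $S$ is a multiple of a step $h>0$, the symbol $\sum_s$ denotes the sum over $s=0,h,\dots,S-h$. The number of terms does not depend on $\delta$.

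## 2. What a point reveals about a line

A $\delta$-tube is the $\delta$-neighbourhood of a unit segment. We quote Wolff's $L^{5/2}\to L^{10/3}$ bound for the Kakeya maximal function in its dual form.

THEOREM 2.1 ([14]). *For every $\eta>0$ and every family $\mathbb{T}$ of $\delta$-tubes in $\mathbb{R}^3$ with $\delta$-separated directions,*
$$\Big\|\sum_{T\in\mathbb{T}}\chi_T\Big\|_{5/3}\le C_\eta\,\delta^{-1/5-\eta}\,(\delta^2\#\mathbb{T})^{7/10}.$$

As usual, changing the length, width or separation of the tubes by a bounded factor affects only the constant. In this section and the next, $t$ is any random time.

PROPOSITION 2.2. *Let $Y$ be a function of $L$.*

(a) *We have $H(Y\mid P)\gtrapprox\frac14H(Y)-3\varepsilon$.*

(b) *Suppose each value of $Y$ has probability $O(\delta^r)$. Then any list of $O(1)$ values that depends only on $(P,L',L'')$ contains $Y$ with probability $o(1)$.*

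*Proof.* Write $p$ for probability mass functions. Let $m_y(z)$ be the number of lines with $Y=y$ through the point $z\in\delta\mathbb{Z}^3$. There are $\delta^{-2}p(y)$ lines with $Y=y$ in all. Theorem 2.1, applied to the $3\delta$-neighbourhoods of their segments with $\eta=\varepsilon/5$, gives
$$\delta^3\sum_z m_y(z)^{5/3}\lesssim\delta^{-(1+\varepsilon)/3}p(y)^{7/6}.$$
We have $p(y,z)\le2\delta^3m_y(z)$. Dividing by $p(y)^{1/6}$ and summing in $y$, we obtain
$$\mathbb{E}\Big[\Big(\frac{p(Y,P)}{p(Y)^{1/4}}\Big)^{2/3}\Big]=\sum_{y,z}\frac{p(y,z)^{5/3}}{p(y)^{1/6}}\lesssim\delta^{(5-\varepsilon)/3}.$$
By Markov's inequality, $p(Y,P)\le\delta^{5/2-\varepsilon}p(Y)^{1/4}$ with high probability. By (1), $p(P)\ge\delta^{5/2+2\varepsilon}$ with high probability. Hence with high probability
$$p(Y\mid P)\le\delta^{-3\varepsilon}p(Y)^{1/4}.\tag{3}$$

For (a), take logarithms and expectations. The exceptional event costs $o(1)$, because $p(Y\mid P)\le1$ and $p(Y)\ge\delta^2$.

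For (b), the bound (3) gives $p(Y\mid P)\lesssim\delta^\varepsilon$ with high probability. Given $P$, the list is independent of $Y$. So the entries of the list that obey this bound account for probability $O(\delta^\varepsilon)$. □

Apply (b) to $Y=[v]_r$, with the list of grid points near $v'$. We find that $|v-v'|\ge\delta^r$ with high probability. By symmetry,
$$|v'-v''|\ge\delta^r\quad\text{with high probability.}\tag{4}$$

## 3. Summing over scales, and planiness

The next lemma yields both planiness and graininess. It splits the entropy of $P$ among three coordinates. If a line through $P$ is nearly parallel to one coordinate axis, that coordinate takes almost a full share.

LEMMA 3.1. *Let $S\le1$ be a multiple of $h$. Let $\Theta$ be a random variable, and let $\xi_1,\xi_2,\xi_3$ be linear forms on $\mathbb{R}^3$ that have bounded coefficients and are functions of $\Theta$. Put $X_i=\xi_i(P)$, $X=(X_1,X_2,X_3)$, and*
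$$\Gamma_i=\sum_sH\big([X_i]_{s+h}\bigm|([X_j]_{s+h})_{j>i},\,[X]_s,\,\Theta\big).$$

(a) *We have $\Gamma_1+\Gamma_2+\Gamma_3\lessapprox(5/2+\varepsilon)S$.*

(b) *Let $L^*$ be one of $L,L',L''$, with slope $v^*$, and let $w\ge0$. Suppose that with high probability*
$$|\xi_i(v^*,1)|\gtrsim\delta^w,\qquad|\xi_j(v^*,1)|\lesssim\delta^{w+h}\quad(j\ne i).$$
*Then $\Gamma_i\gtrapprox S-w-H(\Theta)$.*

*Both statements remain true if the probability space is conditioned on an event of probability $\gtrsim1$.*

*Proof.* By the chain rule, $\Gamma_1+\Gamma_2+\Gamma_3=H([X]_S\mid[X]_0,\Theta)$. Since $([P]_S,\Theta)$ determines $[X]_S$, part (a) follows from (1).

For (b), once $L^*$ and $\Theta$ are fixed, each $X_j$ equals a constant plus $t\,\xi_j(v^*,1)+O(\delta)$. Thus $([X_i]_s,L^*,\Theta)$ locates $t$ within $\delta^{s-w}$. It therefore determines $[X_j]_{s+h}$ for $j\ne i$, and so
$$\Gamma_i\gtrapprox\sum_sH([X_i]_{s+h}\mid[X_i]_s,L^*,\Theta)\gtrapprox H([X_i]_S\mid L^*,\Theta).$$
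In the last step we used that $[X_i]_0$ takes $O(1)$ values.

In the same way $([X_i]_S,L^*,\Theta)$ locates $t=[t]_1$ within $\delta^{S-w}$. By (2),
$$H([X_i]_S\mid L^*,\Theta)\gtrapprox H(t\mid L^*,\Theta)-(1-S+w).$$
Each value of $(t,L^*)$ has probability $O(\delta^3)$, and $L^*$ takes at most $\delta^{-2}$ values. Hence $H(t\mid L^*,\Theta)\gtrapprox1-H(\Theta)$, which proves (b).

These two facts about $(t,L^*)$, as well as (1), survive conditioning on an event of probability $\gtrsim1$. This gives the last assertion. □

Define the unit vector
$$n=\frac{(v''-v')^\perp}{|v''-v'|},\tag{5}$$
with $n=(1,0)$ if $v'=v''$. It is normal to the horizontal sections of the plane spanned by the companions.

PROPOSITION 3.2 (Planiness). *With high probability $|n\cdot(v-v')|\le\delta^\sigma$.*

*Proof.* Let $d=(v,1)$, $d'=(v',1)$, $d''=(v'',1)$, and $w=1/45$. We have
$$|\det(d,d',d'')|=|v''-v'|\,|n\cdot(v-v')|$$
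and $w-r>\sigma$. By (4), it suffices to show that $|\det(d,d',d'')|\le\delta^w$ with high probability.

If this fails, then along a subsequence the opposite event has probability $\gtrsim1$. Condition on it. Take $S=1$, $h=1/1000$ and $\Theta=[(v,v',v'')]_{w+h}$, so that $H(\Theta)\le6(w+h)$. Let $\xi_1,\xi_2,\xi_3$ be the inner products with $d'\times d''$, $d''\times d$, $d\times d'$, computed from the rounded slopes.

Lemma 3.1(b) applies for $i=1,2,3$ with $L^*=L,L',L''$ respectively. Thus
$$\Gamma_1+\Gamma_2+\Gamma_3\gtrapprox3(1-7w-6h)>2.51,$$
contrary to Lemma 3.1(a). □

## 4. Three points in arithmetic progression

Let $t_0,t_2$ be uniform on $2\delta\mathbb{Z}\cap[0,1)$, independent of each other and of $L$, and put $t_1=(t_0+t_2)/2$. All three are random times. If we fix the value of $t_0$ or of $t_2$, the other two remain random times.

Each $t_i$ has its own point $P_i$, companions $L_i',L_i''$, and normal $n_i$. We write $\wedge$ for the determinant of two vectors in $\mathbb{R}^2$.

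PROPOSITION 4.1 (The planes turn). *For $i\ne j$, with high probability $|n_i\wedge n_j|\ge\delta^r$.*

*Proof.* We may assume $i\in\{0,2\}$. Suppose that along a subsequence the event $|n_i\wedge n_j|<\delta^r$ has probability $\gtrsim1$. Fix a value of $t_i$ for which this remains true.

Given $L$, the vectors $n_i$ and $n_j$ are now independent. Choosing the best value of $n_i$ for each $L$, we obtain a unit vector $u=u(L)$ such that $|u\wedge n_j|<\delta^r$ with probability $\gtrsim1$. Put
$$Y=[(u,\,u\cdot v)]_r.$$
This is a function of $L$. Each of its values confines $v$ to a strip of width $O(\delta^r)$, and so has probability $O(\delta^r)$.

On the other hand, by Proposition 3.2 for the random time $t_j$, we have
$$(u,\,u\cdot v)=\pm(n_j,\,n_j\cdot v_j')+O(\delta^r)$$
with probability $\gtrsim1$. This puts $Y$ in a list of $O(1)$ values depending only on $L_j',L_j''$, contrary to Proposition 2.2(b). □

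We now choose coordinates adapted to the three planes. Let $S\le\sigma$ be a multiple of a step $h$, and set
$$q=h+4r,\qquad\Theta=\big([v_i']_q,[v_i'']_q\big)_{i=0,1,2},\qquad\Phi=(t_0,t_2,\Theta).$$
Then $H(\Theta)\le12q$. Let $\nu_i$ be the vector (5) computed from the rounded slopes $[v_i']_q,[v_i'']_q$. By (4), with high probability
$$\nu_i=n_i+O(\delta^{h+3r}).\tag{6}$$

Put $c_0=\nu_1\wedge\nu_2$, $c_1=\nu_0\wedge\nu_2$ and $c_2=\nu_0\wedge\nu_1$, so that $c_0\nu_0+c_2\nu_2=c_1\nu_1$. Define
$$x_i=c_2\nu_2\cdot L(t_i),\qquad y_i=c_0\nu_0\cdot L(t_i),\qquad g_i=c_i\nu_i\cdot L(t_i).$$
Our coordinates for the line and for its slope are
$$\Lambda=(x_0,y_0,x_2,y_2),\qquad V=(x_2-x_0,\,y_2-y_0).$$
The number $g_i$ measures position across the plane at $P_i$. Since $2L(t_1)=L(t_0)+L(t_2)$, we have
$$g_0=y_0,\qquad g_2=x_2,\qquad 2g_1=x_0+y_0+x_2+y_2.\tag{7}$$

LEMMA 4.2. *The pair $([\Lambda]_s,\Phi)$ locates $L$ within $\delta^{s-3r}$, and $([V]_s,\Phi)$ locates $v$ within $\delta^{s-3r}$. Moreover, for any random variable $Z$,*
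$$\sum_sH([\Lambda]_{s+h}\mid[\Lambda]_s,\Phi,Z)\gtrapprox H([L]_S\mid t_0,t_2,Z)-15q.\tag{8}$$

*Proof.* By Proposition 4.1 and (6), all $|c_i|$ are $\gtrsim\delta^r$ with high probability. The same clearly holds for $|t_2-t_0|$.

To recover $L$ from $\Lambda$, or $v$ from $V$, we divide by $c_0$ or $c_2$, invert the matrix with rows $\nu_0,\nu_2$, and divide by $t_2-t_0$. Each of these three steps magnifies errors by $O(\delta^{-r})$. This proves the first two claims.

By the chain rule, the left side of (8) is $H([\Lambda]_S\mid\Phi,Z)+o(1)$. By (2), replacing $\Lambda$ with $L$ costs at most $12r\le3q$. Removing $\Theta$ from the condition costs at most $12q$. □

## 5. Graininess and stickiness

We keep the notation of Section 4. The entropy gained in one step of scale is written
$$H_s(A\mid B)=H\big([A]_{s+h}\bigm|[B]_{s+h},[\Lambda]_s,\Phi\big),$$
or $H_s(A)$ if there is no $B$.

The two companions at $P_i$ account for two of the $5/2$ dimensions of the set. Only half a dimension is left for the coordinate $g_i$.

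PROPOSITION 5.1 (Graininess). *For $i=0,1,2$,*
$$\sum_sH_s(g_i)\lessapprox S/2+27q.$$

*Proof.* Write $\bar v'=[v_i']_q$ and $\bar v''=[v_i'']_q$, and let $e=\nu_i^\perp$, a unit vector parallel to $\bar v'-\bar v''$. For $(z,\tau)\in\mathbb{R}^2\times\mathbb{R}$ define
$$\xi_1=\delta^{3r}e\cdot(z-\tau\bar v''),\qquad\xi_2=\delta^{3r}e\cdot(z-\tau\bar v'),\qquad\xi_3=c_i\nu_i\cdot(z-\tau\bar v').$$
The factor $\delta^{3r}$ is there to absorb the loss in Lemma 4.2.

The forms $\xi_2,\xi_3$ vanish at $(\bar v',1)$, and $\xi_1,\xi_3$ vanish at $(\bar v'',1)$. In each case the remaining form has size $\gtrsim\delta^{4r}$ with high probability, by (4). The true slopes differ from the rounded ones by $O(\delta^{4r+h})$.

Lemma 3.1(b), at the point $P_i$ and with $w=4r$, therefore applies to $\Gamma_1$ and $\Gamma_2$. By Lemma 3.1(a),
$$\sum_sH([X_3]_{s+h}\mid[X]_s,\Theta)=\Gamma_3\lessapprox(5/2+\varepsilon)S-2(S-4r-12q)\le S/2+27q.$$

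Now $X_3-g_i$ is a function of $\Phi$, up to an error $O(\delta)$. Hence $([X_3]_{s+h},\Phi)$ determines $[g_i]_{s+h}$. Also $([\Lambda]_s,\Phi)$ determines $[X]_s$. For $X_3$ this follows from (7), and for $X_1,X_2$ from Lemma 4.2. Thus $H_s(g_i)\lessapprox H([X_3]_{s+h}\mid[X]_s,\Theta)$, and the claim follows. □

We next bound the entropies of $x_2=g_2$ and $y_0=g_0$ from below. A line through $P_0$ is confined to the plane at $P_0$, so $x_2$ is the only coordinate in which it can vary. By Proposition 2.2 it must vary a good deal.

PROPOSITION 5.2. *Each of the sums*
$$\sum_sH_s(x_2\mid x_0,y_0,y_2),\qquad\sum_sH_s(y_0\mid x_0,x_2,y_2)$$
*is $\gtrapprox\frac14H([L]_S)-16q$.*

*Proof.* Let $Z=(P_0,L_0',L_0'')$. We claim that $([\Lambda]_s,\Phi,Z)$ determines $[(x_0,y_0,y_2)]_{s+h}$.

Already $(\Phi,P_0)$ locates $x_0$ and $y_0$ within $\delta$. For $y_2$, we have $y_2-y_0=(t_2-t_0)c_0\,\nu_0\cdot v$. By Proposition 3.2, with high probability
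$$\nu_0\cdot v=n_0\cdot v_0'+(\nu_0-n_0)\cdot v+O(\delta^\sigma).$$
The vectors $\nu_0,n_0,v_0'$ are functions of $(\Phi,Z)$. By Lemma 4.2, $v$ is located within $\delta^{s-3r}$. So by (6) the middle term is located within $\delta^{s+h}$. Since $s+h\le\sigma$, the claim follows.

Conditioning further on $Z$ and using the claim, we get
$$H_s(x_2\mid x_0,y_0,y_2)\gtrapprox H([\Lambda]_{s+h}\mid[\Lambda]_s,\Phi,Z).$$
Sum over $s$ and apply (8). Given $P_0$, the line $L$ is independent of $(t_0,t_2,Z)$. Hence the first sum is
$$\gtrapprox H([L]_S\mid P_0)-15q\gtrapprox\tfrac14H([L]_S)-3\varepsilon-15q,$$
by Proposition 2.2(a). This suffices, as $3\varepsilon\le q$.

For the second sum, interchange the indices $0,2$ and the letters $x,y$. □

COROLLARY 5.3 (Stickiness). *If $S\le\sigma$ is a multiple of $\varepsilon$, then*
$$H([L]_S\mid[v]_S)\lessapprox11180\,\varepsilon.$$

*Proof.* Take $h=\varepsilon$, so that $q=65\varepsilon$. Since $H_s(x_2\mid x_0,y_0,y_2)\le H_s(g_2)$, the two propositions give
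$$H([L]_S)\lessapprox2S+172q.$$
Subtract $H([v]_S)=2S$. □

The conclusion involves neither $h$ nor the coordinates. We may therefore use it while applying the two propositions again with a larger step.

## 6. Sums, differences, and the contradiction

We need the following inequality, which is proved in the Appendix. For real random variables $U,W$ taking finitely many values,
$$H(U-W)\le\tfrac32H(U+W)+2I(U;W).\tag{9}$$

*Proof of Theorem* 0.3. Take $S=\sigma$ and $h=10^{-5}$. There are $2000$ values of $s$, and $q=10^{-5}+64\varepsilon$. We estimate $\sum_sH_s(V)$ in two ways.

For the upper bound, fix $s$ and put
$$U=[x_2]_{s+h}+[y_0]_{s+h},\qquad W=[x_0]_{s+h}+[y_2]_{s+h},\qquad I_s=I(U;W\mid[\Lambda]_s,\Phi).$$
Applying functions to two variables cannot increase their mutual information, so
$$\begin{aligned}I_s&\le H_s(x_2,y_0)-H_s(x_2,y_0\mid x_0,y_2)\\&\le H_s(x_2)+H_s(y_0)-H_s(x_2\mid x_0,y_0,y_2)-H_s(y_0\mid x_0,x_2,y_2).\end{aligned}$$
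Since $H([L]_\sigma)\ge H([v]_\sigma)=2\sigma$, Propositions 5.1 and 5.2 give
$$\sum_sI_s\lessapprox2(27q+16q)=86q.\tag{10}$$

Up to errors $O(\delta^{s+h})$, the sum $U+W$ is $2g_1$ by (7), and $U-W$ is the difference of the two coordinates of $V$. Given $[\Lambda]_s$, the first coordinate of $[V]_{s+h}$ takes $O(\delta^{-h})$ values. Apply (9) conditionally on each value of $([\Lambda]_s,\Phi)$ and average. This gives
$$H_s(V)\lessapprox h+H(U-W\mid[\Lambda]_s,\Phi)\lessapprox h+\tfrac32H_s(g_1)+2I_s.$$
By Proposition 5.1 and (10),
$$\sum_sH_s(V)\lessapprox\tfrac74\sigma+213q.\tag{11}$$

For the lower bound, we pass from $V$ to $v$, then to $L$, and then to $\Lambda$, all at precision $\delta^{s+h}$ and given $\Phi$. The first step costs entropy at most $6r=96\varepsilon$, by Lemma 4.2 and (2). The second costs at most $11180\varepsilon$, by Corollary 5.3. The third costs $o(1)$. Thus $H_s(\Lambda)\lessapprox H_s(V)+12000\varepsilon$. By (8) with $Z$ constant, and the independence of $L$ from $(t_0,t_2)$,
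$$\sum_sH_s(V)\gtrapprox2\sigma-15q-2000\cdot12000\,\varepsilon.\tag{12}$$

Comparing (11) and (12) and letting $\delta\to0$, we find
$$0.005=\sigma/4\le228q+0.0024<0.0047.$$
This contradiction proves the theorem. □

## 7. Remarks

- The covering bound (1) is used at scale $\delta$ in Sections 2 and 3, and at the scales $\delta^S$ with $S\le1/50$ in Section 5. As in [7], the need for several scales at once restricts the argument to upper Minkowski dimension. We make no claim about Hausdorff dimension.

- The precise power $7/10$ in Theorem 2.1 matters here. It produces the constant $1/4$ in Proposition 2.2, which is exactly the value at which Propositions 5.1 and 5.2 meet. This is why the maximal estimate can replace the X-ray estimate.

- Theorem 2.1 alone gives only the dimension $5/2$. The gain comes from the conflict between (11) and the identity $H([v]_s)=2s$. In the complex Heisenberg example of [7, Section 13], the directions have three quarters of the full dimension. This corresponds to $H([v]_s)=3s/2$, which is consistent with (11).

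## 8. Appendix: An inequality of Katz and Tao

The following is the counting argument of [8], expressed in terms of entropy. Such translations are known; see [10] and the references there.

LEMMA 8.1. *Inequality* (9) *holds for all real random variables $U,W$ taking finitely many values.*

*Proof.* Let $W'$ be a conditionally independent copy of $W$ given $U$. Then $(U,W')$ has the same law as $(U,W)$, and
$$m:=H(U,W,W')=2H(U,W)-H(U).$$

Suppose that $D$ is a function of $A$ and also a function of $B$, and that $(U,W,W')$ is a function of $(A,B)$. Then
$$H(D)\le I(A;B)\le H(A)+H(B)-m.$$
We apply this to the three rows of the following table.

| $D$ | $A$ | $B$ |
|---|---|---|
| $W-W'$ | $(U+W,\ U+W')$ | $(W,\ W')$ |
| $U+W-W'$ | $(U,\ W-W')$ | $(U+W,\ W')$ |
| $U-W'$ | $(U+W-W',\ W)$ | $(U,\ W')$ |

By subadditivity, this gives
$$\begin{aligned}H(W-W')&\le2H(U+W)+2H(W)-m,\\H(U+W-W')&\le H(U)+H(W-W')+H(U+W)+H(W)-m,\\H(U-W)&\le H(U+W-W')+H(W)+H(U,W)-m.\end{aligned}$$
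Adding these and substituting the value of $m$, we obtain
$$H(U-W)+H(U,W)\le3H(U+W)+4I(U;W).$$
Since $H(U-W)\le H(U,W)$, inequality (9) follows. □

## References

[1] J. Bennett, A. Carbery and T. Tao, On the multilinear restriction and Kakeya conjectures, *Acta Math.* **196** (2006), 261–302.

[2] J. Bourgain, On the dimension of Kakeya sets and related maximal inequalities, *Geom. Funct. Anal.* **9** (1999), 256–282.

[3] L. Guth, A short proof of the multilinear Kakeya inequality, *Math. Proc. Cambridge Philos. Soc.* **158** (2015), 147–153.

[4] L. Guth, Degree reduction and graininess for Kakeya-type sets in $\mathbb{R}^3$, *Rev. Mat. Iberoam.* **32** (2016), 447–494.

[5] L. Guth, H. Wang and J. Zahl, A streamlined proof of the Kakeya set conjecture in $\mathbb{R}^3$, arXiv:2601.14411.

[6] M. Hochman and P. Shmerkin, Local entropy averages and projections of fractal measures, *Ann. of Math.* **175** (2012), 1001–1059.

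[7] N. H. Katz, I. Łaba and T. Tao, An improved bound on the Minkowski dimension of Besicovitch sets in $\mathbb{R}^3$, *Ann. of Math.* **152** (2000), 383–446.

[8] N. H. Katz and T. Tao, Bounds on arithmetic projections, and applications to the Kakeya conjecture, *Math. Res. Lett.* **6** (1999), 625–630.

[9] N. H. Katz and J. Zahl, An improved bound on the Hausdorff dimension of Besicovitch sets in $\mathbb{R}^3$, *J. Amer. Math. Soc.* **32** (2019), 195–259.

[10] C. W. Lau and C. Nair, Information inequalities via ideas from additive combinatorics, arXiv:2312.11017.

[11] OpenAI, The Kakeya maximal conjecture in three dimensions, preprint, September 2026, github.com/openai/math.

[12] H. Wang and J. Zahl, Sticky Kakeya sets and the sticky Kakeya conjecture, arXiv:2210.09581.

[13] H. Wang and J. Zahl, Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions, arXiv:2502.17655.

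[14] T. Wolff, An improved bound for Kakeya type maximal functions, *Rev. Mat. Iberoamericana* **11** (1995), 651–674.

[15] T. Wolff, A mixed norm estimate for the X-ray transform, *Rev. Mat. Iberoamericana* **14** (1998), 561–600.

[16] J. Zahl, A survey of the Kakeya conjecture, 2000–2025, arXiv:2512.09397.
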